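\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\title[Moving the Centre of Inflation]{Cohomology of Mixed Substitution Tiling Spaces by Moving the Centre of Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G\"ahler and Maloney that describes a one-dimensional mixed substitution tiling space by a universal Anderson-Putnam complex, computes its \v Cech cohomology from a left-collared complex, and gives a sharp bound on the rank of its first cohomology group.
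Each of the two complexes is the set of views of a tiling through a fixed window, and a substitution acts on it with any point of the window as centre of inflation.
An interior centre gives the tiling space as the inverse limit, and moving the centre to the end of the window is a homotopy to the left-collared map.
Sharpness follows from a substitution that acts as the identity modulo $2$.
\end{abstract}

\maketitle

\section{Introduction and Definitions}\label{SEC:intro}

The aim of this note is to prove the main result of G\"ahler and Maloney \cite{GM}, stated below as Theorem \ref{THM:main}, without ever comparing one kind of complex with another.
The definitions occupy Sections \ref{SEC:tilings}--\ref{SEC:complexes}, and the proof Sections \ref{SEC:centre} and \ref{SEC:rank}.

The proof in \cite{GM} starts from a mixed version of the theorem of Anderson and Putnam \cite{AP}.
It then merges cells, adds cells, and removes the right collar by a cochain calculation in the long exact sequence of quotient cohomology \cite{BS}.
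Rust \cite{R} developed a parallel theory for the Barge-Diamond complex \cite{BD}, which gives a second proof of the rank bound.
Here a single inverse limit argument treats both the two-sided and the one-sided complex, and a translation takes the place of the exact sequence and the cochain calculation.

That inverse limit argument is an adaptation of one by Barge, Diamond, Hunton and Sadun \cite[Theorem 2]{BDHS}, who collar points rather than tiles, and who also replace the substitution by a homotopic cellular map.
The point of this note is that, once the collar is allowed to be off-centre, their construction produces exactly the complexes and maps of \cite{GM}, along with the required homotopy.
Other related work is discussed in Remark \ref{REM:related}.

Only two facts about \v Cech cohomology $H^*$, with integer coefficients, will be quoted.
It takes inverse limits of compact Hausdorff spaces to direct limits \cite[Chapter X]{ES}.
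On finite graphs it is naturally isomorphic to singular cohomology, so that homotopic maps induce the same homomorphism.

\subsection{Tilings}\label{SEC:tilings}

Let $\A$ be an alphabet of $n\geq 2$ letters.
A \emph{tile} is a closed interval of length one, labelled by a letter.
Let $X$ be the space of all tilings of $\R$ by such tiles, two tilings being close if they agree on a large interval about $0$ after a small translation.
This is a compact metrizable space.
It is the quotient of $\A^\Z\times[0,1]$ in which $(w,r)$ represents the tiling whose tile $[j-r,j+1-r]$ has the label $w_j$.

A \emph{patch} is a finite set of consecutive tiles, with their positions in $\R$.
Its labels, read from left to right, \emph{spell} a word.

\subsection{Substitutions}\label{SEC:substitutions}

A \emph{substitution} $\phi$ assigns a non-empty word $\phi(a)$ to each letter $a$, and acts on words by concatenation.
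To make it act on tilings, let us fix, for each $a$, a way of cutting the tile $a$ into intervals, called \emph{pieces}, labelled in order by the letters of $\phi(a)$.
Any proportions will do.

\begin{defn}\label{DEF:centre}
Given $T\in X$ and $t\in\R$, the \emph{stretching map} $h$ is the increasing homeomorphism of $\R$ that fixes $t$ and takes each piece of each tile of $T$ affinely onto an interval of length one.
The stretched pieces form a tiling $\Phi^t(T)$.
The superscript $t$ is called the \emph{centre of inflation}.
\end{defn}

All slopes of $h$ are at least $1$.
The map $\Phi^0$ is continuous and takes each translation orbit onto a translation orbit, and
\begin{equation}\label{EQ:translate}
\Phi^t(T)=\Phi^0(T-t)+t.
\end{equation}

\subsection{Mixed Substitution Systems}\label{SEC:mixed}

Let $F=\{\phi_1,\ldots,\phi_q\}$ be a family of substitutions on $\A$, and let $s=(s_1,s_2,\ldots)$ be a sequence in $\{1,\ldots,q\}$.
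For $0\leq i<m$, put $\phi_{(i,m]}=\phi_{s_{i+1}}\cdots\phi_{s_m}$.

\begin{defn}
A word is \emph{$i$-legal} if it is a subword of $\phi_{(i,m]}(a)$ for some $m>i$ and $a\in\A$.
The space $\Omega_i$ consists of the tilings whose patches all spell $i$-legal words.
The \emph{tiling space} of $(F,s)$ is $\Omega=\Omega_0$.
\end{defn}

Each $\Omega_i$ is compact and translation invariant, and $\phi_{s_i}$ gives maps $\Phi_i^t:\Omega_i\to\Omega_{i-1}$.
Two conditions are assumed throughout.
\begin{enumerate}
\item Each $\Phi_i^0:\Omega_i\to\Omega_{i-1}$ is one-to-one.
\item For each $i$ there is $m>i$ such that every word $\phi_{(i,m]}(a)$, $a\in\A$, contains every letter.
\end{enumerate}
By condition 2, the lengths of the words $\phi_{(i,m]}(a)$ tend to infinity with $m$, so $\Omega_i$ is non-empty by compactness.
Also, every letter is $i$-legal.

\begin{defn}\label{DEF:sc}
$(F,s)$ is \emph{self-correcting} if for each $j$ there is $m>j$ such that, for all $a,b\in\A$, the two-letter subwords of $\phi_{(j,m]}(ab)$ are $j$-legal.
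\end{defn}

\begin{remark}
This setting includes the one-dimensional setting of \cite{GM}, where the gaps $m-i$ in condition 2 and $m-j$ in Definition \ref{DEF:sc} are required to be constant.
There the tiles have lengths $\ell(a)$, which each substitution multiplies by some $\lambda>1$; condition 1 then forces $n\geq2$.
Rescaling every tile affinely to length one, keeping the origin fixed, is a homeomorphism from those tiling spaces to the $\Omega_i$.
It turns the substitution into $\Phi^0$ when a piece $b$ of the tile $a$ is given the length $\ell(b)/(\lambda\ell(a))$.
\end{remark}

The following fact is standard.

\begin{prop}\label{PROP:onto}
Every $i$-legal word occurs in a tiling in $\Omega_i$, and every map $\Phi_{i+1}^t:\Omega_{i+1}\to\Omega_i$ is a homeomorphism.
\end{prop}
\begin{proof}
By condition 2, for some $m$ a given $i$-legal word occurs in all of the words $\phi_{(i,m]}(a)$.
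It therefore occurs in every tiling of the non-empty set $\Phi_{i+1}^t\cdots\Phi_m^t(\Omega_m)$.
Thus the compact, translation invariant set $\Phi_{i+1}^t(\Omega_{i+1})$ is dense in $\Omega_i$, and so equals $\Omega_i$.
Injectivity follows from condition 1 and \eqref{EQ:translate}.
\end{proof}

\subsection{The Complexes}\label{SEC:complexes}

\begin{defn}
For $k=1,2$, let $G_k$ be the directed graph with vertex set $\A^k$ and edge set $\A^{k+1}$, each edge running from its first $k$ letters to its last $k$ letters.
Let $G_{k,i}$ be the subgraph formed by the $i$-legal words.
\end{defn}

In the notation of \cite{GM}, $G_2$ is the full, or universal, Anderson-Putnam complex $AP(\A)$, and $G_1$ is the left-collared complex $AP_L(\A)$.
The subgraphs $G_{2,i}$ and $G_{1,i}$ are $AP'(F,\sigma^is)$ and $AP_L'(F,\sigma^is)$.

An edge $xyz$ of $G_2$ is regarded as a copy of the tile $y$.
A substitution $\phi$ induces a map $\gamma:G_2\to G_2$, which sends each piece of this tile affinely onto the edge spelled in $\phi(xyz)$ by that piece and its two neighbours.
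Likewise an edge $xy$ of $G_1$ is a copy of the tile $y$, and $\gamma:G_1\to G_1$ sends each of its pieces onto the edge spelled in $\phi(xy)$ by that piece and its left neighbour.
Let $\gamma_i$ denote the map induced by $\phi_{s_i}$ on either graph.

\begin{thm}[G\"ahler and Maloney \cite{GM}]\label{THM:main}
Let $(F,s)$ satisfy conditions 1 and 2.
\begin{enumerate}[(a)]
\item $\Omega$ is homeomorphic to $\varprojlim(G_{2,i},\gamma_i)$.
If $(F,s)$ is self-correcting, then $\Omega$ is homeomorphic to $\varprojlim(G_2,\gamma_i)$.
\item $H^*(\Omega)\cong\varinjlim(H^*(G_{1,i}),\gamma_i^*)$.
If $(F,s)$ is self-correcting, then $H^*(\Omega)\cong\varinjlim(H^*(G_1),\gamma_i^*)$.
\item The rank of $H^1(\Omega)$ is at most $n^2-n+1$.
For every $n\geq 2$, this value is attained by a single substitution.
\end{enumerate}
\end{thm}

\section{Moving the Centre of Inflation}\label{SEC:centre}

\subsection{Looking Through a Window}

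Fix $k\in\{1,2\}$, and let $p(T)$ be the patch formed by the tiles of $T$ that meet the open interval $(0,k)$.
If $T$ is represented by $(w,r)$ with $0<r<1$, then $p(T)$ records precisely the word $w_0\cdots w_k$ and the number $r$.
Let us identify it with the point at distance $r$ along the edge $w_0\cdots w_k$ of $G_k$.
For $r=0$ and $r=1$ the patch has only $k$ tiles, and it is identified with the vertex that it spells, which is the tail or the head of that edge respectively.

Thus \emph{$G_k$ is the set of patches visible through the window $(0,k)$}, and $p:X\to G_k$ is a continuous surjection.
By Proposition \ref{PROP:onto}, $p(\Omega_i)=G_{k,i}$.

\begin{prop}\label{PROP:window}
Let $\phi$ be a substitution.
For each $t\in[0,k]$ there is a map $\gamma^t:G_k\to G_k$ with $\gamma^t\circ p=p\circ\Phi^t$.
The point $\gamma^t(u)$ depends continuously on $(t,u)$, and $\gamma^1=\gamma$.
\end{prop}
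\begin{proof}
The patch $p(T)$ covers $[0,k]$, which contains $t$, so it determines where the stretching map $h$ sends each of its own pieces.
Since $h$ fixes $t$ and has slopes at least $1$, the image of $(0,k)$ contains $(0,k)$.
Hence these stretched pieces include all the tiles of $p(\Phi^t(T))$, and $\gamma^t$ is well defined.

By \eqref{EQ:translate}, $p(\Phi^t(T))$ is continuous in $(t,T)$.
The map $\mathrm{id}\times p$ from $[0,k]\times X$ to $[0,k]\times G_k$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map, so $\gamma^t(u)$ is continuous in $(t,u)$.

Finally, in the patch at distance $r$ along an edge $xy$ or $xyz$, the tile $y$ is $[1-r,2-r]$, so the centre $1$ lies at distance $r$ along $y$.
Suppose that it is interior to a piece.
After stretching, it has the same relative position in that piece, and the window shows that piece, its left neighbour and, if $k=2$, its right neighbour.
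This is the definition of $\gamma$.
The remaining points are covered by continuity.
\end{proof}

Write $\gamma_i^t$ for the map obtained from $\phi_{s_i}$.
It takes $G_{k,i}=p(\Omega_i)$ into $G_{k,i-1}=p(\Omega_{i-1})$.

\subsection{Recovering the Tiling Space}

\begin{thm}\label{THM:limit}
If $0<t<k$, then $\Omega$ is homeomorphic to $\varprojlim(G_{k,i},\gamma_i^t)$.
\end{thm}
\begin{proof}
For $T\in\Omega$, use Proposition \ref{PROP:onto} to define $T_i=(\Phi_1^t\cdots\Phi_i^t)^{-1}(T)\in\Omega_i$.
Then $T\mapsto(p(T_i))_{i\geq0}$ is a continuous map from the compact space $\Omega$ to the Hausdorff space $\varprojlim(G_{k,i},\gamma_i^t)$, so it suffices to show that it is bijective.

It is onto because, for any point $(u_i)$ of the inverse limit, the sets $\{T\in\Omega:p(T_i)=u_i\}$ are non-empty, compact and decreasing.

To see that it is one-to-one, apply $\phi_{s_i},\ldots,\phi_{s_1}$ in turn, with centre $t$, to the patch $p(T_i)$.
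The result is a patch of $T$ determined by $p(T_i)$; let us show that these patches exhaust $\R$.
As $F$ is finite, every piece that is not a whole tile has length at most some $c<1$.
By condition 2, $s$ can be divided into consecutive blocks, during each of which every tile gets cut.
Each block therefore stretches all distances by a factor of at least $1/c$.
If $s_1,\ldots,s_i$ contains $b$ complete blocks, then the patch extends at least $c^{-b}\min(t,k-t)$ to each side of $t$, and this tends to infinity with $i$.
\end{proof}

\subsection{Passing to the Full Complexes}

The next argument is essentially the one in \cite[Section 2.2]{GM}.

\begin{prop}\label{PROP:full}
If $(F,s)$ is self-correcting and $t\in[0,k]$, then $\varprojlim(G_k,\gamma_i^t)=\varprojlim(G_{k,i},\gamma_i^t)$.
\end{prop}
\begin{proof}
Let $(u_i)$ be a point of the left-hand side, and fix $i$.
Choose $j>i$ so that all the words $\phi_{(i,j]}(a)$ have at least two letters, and then $m>j$ as in Definition \ref{DEF:sc}.
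Let $V$ be the image under $\phi_{(j,m]}$ of the word spelled by $u_m$.
The word spelled by $u_i$ is a subword of $\phi_{(i,j]}(V)$ with at most three letters, so it lies in the image of a subword of $V$ with at most two letters.
That subword is $j$-legal by the choice of $m$.
Hence $u_i$ spells an $i$-legal word, which means that $u_i\in G_{k,i}$.
\end{proof}

\subsection{Choosing the Centre}

\begin{proof}[Proof of Theorem \ref{THM:main}(a) and (b)]
Part (a) is the case $k=2$, $t=1$ of Theorem \ref{THM:limit} and Proposition \ref{PROP:full}.

For part (b), take $k=1$ and $t=1/2$.
Theorem \ref{THM:limit} gives
\[
H^*(\Omega)\cong\varinjlim\bigl(H^*(G_{1,i}),(\gamma_i^{1/2})^*\bigr),
\]
and in the self-correcting case Proposition \ref{PROP:full} gives the same with $G_1$ in place of $G_{1,i}$.
In both cases the maps $\gamma_i^t$, $1/2\leq t\leq1$, form a homotopy from $\gamma_i^{1/2}$ to $\gamma_i$, so $(\gamma_i^{1/2})^*=\gamma_i^*$.
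\end{proof}

\begin{remark}\label{REM:related}
The proof shows more than (b): with the maps $\gamma_i^{1/2}$, the left-collared complexes give the space $\Omega$ itself.

The graph $G_{1,i}$ has appeared in several forms.
Its duality with the Barge-Diamond complex is pointed out in \cite[Section 2.3]{GM}.
It is the one-dimensional case of the dual complex of G\"ahler, Hunton and Maloney \cite{M}; for cubical substitutions, that complex is used in \cite[Section 3]{LRT}, together with a homotopy that makes the substitution cellular.
It is also the Rauzy graph from which Durand and Perrin \cite{DP}, following Host, compute the dimension group of a substitution shift.
\end{remark}

\begin{remark}
One intermediate result of \cite{GM} is stated for tilings of $\R^d$: the complexes $AP$ and $AP'$ defined there have homeomorphic inverse limits \cite[Section 2.1]{GM}.
It is not needed here, but the proof of Theorem \ref{THM:limit} applies to it as well.
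For either complex, let $p(T)$ be the class of $(T,0)$.
This is a continuous surjection onto a compact Hausdorff space, and it intertwines the substitutions with the bonding maps.
Moreover $p(T)$ determines the tiles that meet the smallest closed cell containing $0$.
The edge-to-edge hypothesis of \cite{GM} leaves only finitely many such patches up to translation, so $p(T)$ determines $T$ on a ball about $0$ whose radius is independent of $T$ and of the level.
Proposition \ref{PROP:onto} holds with patches in place of words, and the inflated balls exhaust $\R^d$.
So both inverse limits are homeomorphic to the tiling space.
\end{remark}

\section{The Rank of $H^1$}\label{SEC:rank}

It remains to prove Theorem \ref{THM:main}(c).

\subsection{The Upper Bound}

As in \cite{GM} and \cite{R}, the bound comes from counting cells.

\begin{cor}
The rank of $H^1(\Omega)$ is at most $n^2-n+1$.
\end{cor}
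\begin{proof}
The graph $G_{1,i}$ has $n$ vertices and at most $n^2$ edges.
It is connected, because some $i$-legal word contains every letter.
So $H^1(G_{1,i})$ has rank at most $n^2-n+1$.
By Theorem \ref{THM:main}(b), any finite subset of $H^1(\Omega)$ lies in the image of one of these groups.
\end{proof}

\subsection{An Example}

Sharpness is proved in \cite{GM} by expanding a determinant of order $n^2$.
With a different substitution, parity is enough.

\begin{example}\label{EX:sharp}
Let $V$ be a word that contains every two-letter word, and let $x,y$ be distinct letters.
Put $N=|V|+3$ and $W=Vyx^Ny$, and define
\[
\phi(a)=aWaWa\qquad(a\in\A),
\]
with pieces of equal length.
\end{example}

\begin{prop}
The system with $F=\{\phi\}$ satisfies conditions 1 and 2, and $H^1(\Omega)$ has rank $n^2-n+1$.
\end{prop}
\begin{proof}
Every $\phi(a)$ contains $V$, so condition 2 holds and $G_{1,i}=G_1$ for all $i$.

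In $\Phi^0(T)$, the blocks $yx^Ny$ that end the copies of $W$ are separated by gaps of the forms $aV$ and $abV$.
The gaps have fewer than $N$ letters, so there are no other occurrences of $yx^Ny$, and the gaps can be recognized.
The images of the tiles of $T$ begin exactly at the second letters of the longer gaps, and those letters are the labels of the tiles.
Thus $\Phi^0(T)$ determines $T$, which is condition 1.

The map $\gamma$ sends the edge $ab$ of $G_1$ to the path spelled by $abWbWb$.
This is the edge $ab$, followed by the closed path $bWb$ traversed twice.
Hence $\gamma^*$ is the identity modulo $2$ on $1$-cochains, and so also on their quotient $H^1(G_1)\cong\Z^{n^2-n+1}$.
Its determinant on $H^1(G_1)$ is therefore odd, so it is injective, and the direct limit in Theorem \ref{THM:main}(b) has rank $n^2-n+1$.
\end{proof}

\end{document}
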